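\documentclass[aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\del}{\partial}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}
\title{A sharp bound on metastable 4D gravity on BPS branes in 5D $AdS$-Minkowski space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the potential $V(r)$ produced by the spin-2 modes of any flat domain wall that obeys the null energy condition. When there is no normalizable zero mode, as for every BPS brane in $5D$ $AdS$-Minkowski space, we prove that $r^2V(r)$ can never grow by more than a factor of $2$, and that this constant is optimal. At every distance the potential falls faster than $r^{-3/2}$. These results hold for any superpotential, thickness and position of the sources. They exclude metastable $4D$ gravity on such walls, including the regime previously reported in the thin wall limit. When a zero mode is present, we prove that the massive modes never contribute more than twice the potential of flat $5D$ space. The factor-of-two bounds hold in higher dimensions as well.
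\end{abstract}

\maketitle

In the Randall-Sundrum scenario \cite{RS}, gravity on a 3-brane is four-dimensional because the warped bulk has finite volume and supports a graviton zero mode. Gregory-Rubakov-Sibiryakov (GRS) \cite{GRS} and Dvali-Gabadadze-Porrati (DGP) \cite{DGP} showed that in a bulk of infinite volume a narrow band of massive modes \cite{CEH} can imitate the zero mode below a crossover scale. The first model needs branes of negative tension and the second a curvature term on the brane, so one may ask whether an ordinary domain wall can do the same. Fonseca, Brito and Losano \cite{FBL} studied the thin limit of a BPS wall between $AdS_5$ and Minkowski space. They reported a $1/r$ potential below a crossover scale and a $1/r^2$ potential above it.

The other results known to us concern particular geometries or exactly massless modes. Witten \cite{Witten} observed that the GRS geometry violates the energy condition, and the same happens in the family of Ref.~\cite{STZ}. This objection does not apply to a wall that is flat on one side only. For thin asymmetric walls, a DGP regime was obtained in Refs.~\cite{Padilla,KK} by taking different Planck masses on the two sides. The work closest to ours is that of Gabadadze, Grisa and Shang \cite{GGS}. They found the spectrum of the thin wall with equal Planck masses, including the $AdS$-Minkowski case, and argued from the low energy theory that the DGP regime is out of reach. General results on massless gravitons can be found in Refs.~\cite{KN,DDMT}. None of these works bounds the potential of an arbitrary thick wall at all distances.

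In the present study we prove such a bound, with the best possible constant, assuming only the null energy condition. It shows that the crossover of Ref.~\cite{FBL} does not occur, and that no other superpotential, number of fields or thickness can produce it. It also turns the conclusion of Ref.~\cite{GGS} into a theorem for general walls. As in Ref.~\cite{FBL}, the potential we consider is the one due to linearized spin-2 exchange between point sources at the same value of the extra coordinate.

Let us take $D$-dimensional gravity, $D\geq4$, coupled to any number of scalar fields,
\be
S=\int d^Dx\sqrt{|g|}\left[\frac{R}{2\kappa^{D-2}}-\frac12\del_M\phi_i\,\del^M\phi_i-{\cal V}(\phi_i)\right],
\qquad ds^2={\rm e}^{2A(y)}\eta_{\mu\nu}dx^\mu dx^\nu+dy^2 ,
\ee
with $y\in\mathbb R$. The Einstein equations give $(D-2)A''=-\kappa^{D-2}\sum_i\phi_i'^2$, so $A$ is concave. Concavity is the null energy condition for this metric \cite{FGPW}, and it is the only property of the background that we use. Thin branes of positive tension are therefore included. We put the sources on an arbitrary slice, call it $y=0$, and set $A(0)=0$.

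With $z=\int_0^y{\rm e}^{-A}dy$, the graviton modes obey \cite{CEHS}
\be\label{SL}
{\cal H}f\equiv-\frac1w\,(wf')'=m^2f,\qquad w(z)={\rm e}^{(D-2)A},
\ee
and $\psi=\sqrt w f$ solves the usual Schroedinger-like equation. The zero mode $f=1$ has squared norm $v=\int w\,dz=\int{\rm e}^{(D-3)A}dy$. If $A$ is not monotone, concavity makes it fall at least linearly at both ends, and $v<\infty$. If $A$ is monotone then $v=\infty$. In that case we orient $y$ so that $w$ is nonincreasing, and we call its left and right limits $w_L\in[1,\infty]$ and $w_R\in[0,1]$. Every $AdS$-Minkowski wall is of this second type.

No boundary conditions have to be chosen, because both ends of (\ref{SL}) are in Weyl's limit-point case \cite{CL}. Indeed, an end at finite $z$ has infinite volume, so $f=1$ is not normalizable there. At an infinite end the zero-energy solution $F=1+|\int_0^zdz'/w|$ is not normalizable, since $z^2\leq\int wF^2\int(wF^2)^{-1}\leq\int wF^2$, with integrals between $0$ and $z$.

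Let $\mu(dm)$ be the spectral measure at $z=0$, that is, $|\psi_m(0)|^2dm$ summed over all modes of mass $m$. The potential $V(r)$ is the superposition of Yukawa potentials with weight $\mu$. For $D=5$ it is proportional to $r^{-1}\int{\rm e}^{-mr}\mu(dm)$. Flat space has $\mu=dm/\pi$ and $V_{\rm flat}\propto r^{3-D}$. We write
\be
U(r)=V(r)/V_{\rm flat}(r).
\ee
A $(D-1)$-dimensional Newton law between $r_1$ and $r_2$ would give $U(r_2)/U(r_1)=r_2/r_1$. Our results are the following.

(I) {\it If $A$ is concave and there is no normalizable zero mode, then}
\be\label{main}
U(r_2)\leq2\,U(r_1)\qquad\text{\it for all }\ 0<r_1<r_2 .
\ee
{\it The constant $2$ cannot be lowered, even for smooth BPS walls. Moreover}
\be\label{range}
\frac1{w_L}\leq U(r)\leq2,\qquad U(0^+)=1,\qquad U(\infty)=\frac2{w_L+w_R},
\ee
{\it and for $D=5$}
\be\label{expo}
-\frac{d\ln V}{d\ln r}>\frac32\qquad\text{\it for all }\ r>0.
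\ee

(II) {\it If $A$ is concave, $D\geq5$ and there is a normalizable zero mode, split $U=U_0+U_{KK}$ into the contributions of the zero mode and of the massive modes. Then}
\be\label{zero}
U_{KK}(r)\leq2,\qquad \sqrt{U_{KK}(r_2)}\leq2\sqrt{U(r_1)}+\sqrt{U_0(r_2)}\qquad(r_1<r_2).
\ee
{\it If the sources sit at a maximum of $A$, then also $U(r)\geq1$.}

\medskip
We shall work with the heat kernel at the position of the sources,
\be
k(t)=\int{\rm e}^{-m^2t}\mu(dm),\qquad \sigma(t)=\frac1{\sqrt{\pi t}},\qquad h(t)=\frac{2k(t)}{\sigma(t)},
\ee
so that $h=1$ in flat space. The Yukawa potential is $\int_0^\infty(4\pi t)^{-(D-2)/2}{\rm e}^{-m^2t-r^2/4t}dt$. Hence $U$ is an average of $h$ with a weight that does not depend on $r$,
\be\label{avg}
U(r)=\frac1{\Gamma(\alpha)}\int_0^\infty\tau^{\alpha-1}{\rm e}^{-\tau}\,h\!\left(\frac{r^2}{4\tau}\right)d\tau,\qquad\alpha=\frac{D-3}2 .
\ee
Thus (\ref{main}) follows from
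\be\label{key}
h(b)\leq2\,h(a)\qquad\text{for all }\ 0<a<b .
\ee
We prove (\ref{key}) for every positive, locally Lipschitz, nonincreasing $w$ with $w(0)=1$ and limit-point ends.

A hat denotes the Laplace transform from $t$ to $s=p^2$, so $\hat\sigma=1/p$, and $*$ is convolution in $t$. We need some standard facts \cite{SSV}. A function of $s$ is completely monotone (CM) if and only if it is the transform of a positive measure. Sums, products and pointwise limits of CM functions are CM. A Stieltjes function has the form $S=S_\infty+\int\rho(dm)/(s+m^2)$ with $S_\infty\geq0$ and $\rho\geq0$. If $S_\infty=0$, it is the transform of a positive, nonincreasing, log-convex function of $t$. If $S,S_1,S_2$ are nonzero Stieltjes functions, then so are $1/(sS)$ and $(1/S_1+1/S_2)^{-1}$, and $\del_s(1/S)$ is CM.

Let $f_L$ and $f_R$ be the solutions of ${\cal H}f=-sf$ that are normalizable on the left and on the right, with $f_L(0)=f_R(0)=1$. Put $M_L=f_L'(0)$ and $M_R=-f_R'(0)$. The functions $1/M_{L,R}$ are the boundary values of the Neumann resolvents of the two halves, so they are Stieltjes. The brane-to-brane propagator is
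\be\label{G}
\hat k=\frac1{M_L+M_R}=\frac{\hat k_L}{1+s\hat k_L\hat k_R},\qquad \hat k_L\equiv\frac1{M_L},\qquad \hat k_R\equiv\frac{M_R}s .
\ee

Our first step is to show that, for $i=L,R$,
\be\label{half}
k_i=\xi_i\,\sigma,\qquad \xi_i\ \text{nonincreasing},\qquad \xi_i(0^+)=1,\qquad \xi_L(\infty)=1/w_L,\qquad \xi_R(\infty)=w_R .
\ee
For $x\geq0$ put $\omega(x)=w(-x)$ if $i=L$, and $\omega(x)=1/w(x)$ if $i=R$. In both cases $\beta=\omega'/\omega\geq0$. Suppose first that $\omega$ is constant for large $x$, and let $u$ be the decaying solution of $(\omega u')'=p^2\omega u$ with $u'(0)=-1$. Then $\hat k_i=u(0)$. For $i=R$ this holds because $u\propto wf_R'$, which is Krein's duality of strings \cite{KacKrein}. Green's identity gives $u(0)=\int\omega(u'^2+p^2u^2)$ and $\del_pu(0)=-2p\int\omega u^2$. Also, $u'^2-p^2u^2$ vanishes for large $x$ and has derivative $-2\beta u'^2$. Therefore
\be\label{chi}
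\hat\chi_i\equiv\del_p(p\hat k_i)=\int_0^\infty\omega\,(u'^2-p^2u^2)\,dx=2\int_0^\infty\left(\int_0^x\omega\right)\beta(x)\,u'(x)^2\,dx .
\ee
The flux $j=-\omega u'$ is the bounded solution of $j''-\beta j'=sj$ with $j(0)=1$. So $j(x)$ is the Laplace transform of the time at which the diffusion with generator $\del_x^2-\beta\del_x$, started at $x$, first reaches $0$ \cite{IM}. Thus $0\leq j\leq1$, $j(x)$ is CM, and (\ref{chi}) shows that $\hat\chi_i$ is CM.

Next, $1/\hat k_i$ is the minimum of $\int\omega(\varphi'^2+p^2\varphi^2)$ over functions with $\varphi(0)=1$. This gives $1/\sup\omega\leq p\hat k_i\leq1$. For every $X>0$ we also have
\be\label{lim}
\frac{\tanh pX}{\omega(X)}\leq p\hat k_i\leq pX+\frac1{\omega(X)} .
\ee
The lower bound comes from the trial function $\sinh p(X-x)/\sinh pX$ on $[0,X]$. The upper bound comes from $|u'|\leq1/\omega$ and $pu(X)\leq|u'(X)|$, the latter being the bound $p\hat k_i\leq1$ applied to the region $x\geq X$.

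For general $\omega$, we freeze it beyond a point and move that point to the end of the interval. In the limit-point case $M_i$ converges \cite{CL}, and the derivative of $\hat k_i$ converges too, by convexity in $s$. So $\hat\chi_i$ is still CM and the above bounds persist. Inverting the transform gives
\be\label{chit}
\chi_i(t)=-k_i-2tk_i'=-2t\,\sigma(t)\,\xi_i'(t)\geq0 .
\ee
By (\ref{lim}), $p\hat k_i$ tends to $1$ as $p\to\infty$ and to $1/\sup\omega$ as $p\to0$. These are the limits of the monotone function $\xi_i$ at $t=0$ and $t=\infty$, which proves (\ref{half}).

The second step is to join the two halves. By (\ref{half}), the function
\be
J(t)=(k_L*k_R)(t)=\frac1\pi\int_0^1\frac{\xi_L(t\theta)\,\xi_R(t-t\theta)}{\sqrt{\theta(1-\theta)}}\,d\theta
\ee
is continuous and nonincreasing, with $J(0)=1$. Hence $B=-dJ$ is a positive measure of mass at most $1$, and
\be\label{P}
\hat P\equiv\frac1{1+s\hat k_L\hat k_R}=\frac1{2-\hat B}=\sum_{n\geq0}\frac{\hat B^n}{2^{n+1}} .
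\ee
So $P$ is a positive measure of mass at most $1$, with an atom $1/2$ at $t=0$. From (\ref{G}) we obtain
\be\label{PQ}
k=k_L*P,\qquad Q(t)\equiv1-P([0,t])=(k*k_R)(t),\qquad \Delta\equiv2k-k_L\geq0 .
\ee
The transform of $t\Delta(t)$ is
\be
-\del_s\big[\hat k_L(2\hat P-1)\big]=(-\del_s\hat k_L)(2\hat P-1)+\hat k_L^2\hat P^2\hat\chi_R+\hat\chi_L\hat P\hat Q .
\ee
The first two terms are CM. Consequently
\be\label{slack}
t\,\Delta(t)\geq(\chi_L*P*Q)(t).
\ee

Now fix $a>0$ and put $c=\xi_L(a)\in(0,1]$. We compare the wall with the system obtained by replacing $k_L$ with $c\sigma$, whose left side is flat. The argument leading to (\ref{P}) applies again, with $J(0)=c$. It gives a positive measure $P_c$ of mass at most $1$, with $\hat P_c=1/(1+cp\hat k_R)$. We set $k_c=c\sigma*P_c$ and $Q_c=1-P_c([0,t])=k_c*k_R$. The transform $\hat k_c=(p/c+M_R)^{-1}$ is Stieltjes, so $k_c$ is nonincreasing. Subtracting the two propagators gives
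\be\label{diff}
k-k_c=(k_L-c\sigma)*P*P_c .
\ee
The function $k_L-c\sigma$ is nonnegative for $t\leq a$ and nonpositive for $t\geq a$. Therefore $k_c\leq k$ and $Q_c\leq Q$ on $(0,a]$. For all $t$ we have $k-k_c\leq E*P*P_c$, where $E$ is the positive part of $k_L-c\sigma$.

Consider the nonnegative, nonincreasing function $N(t)=1-(P*P_c)([0,t])=Q+P*Q_c$. The atom of $P$ gives $Q\leq2P*Q$, so $N\leq3P*Q$ on $[0,a]$. Since $E(\tau)=\sigma(\tau)\int_\tau^a(-\xi_L')$ for $\tau\leq a$, and $\int_0^{t}\sigma=2t\sigma(t)$, we find
\begin{align}
\int_a^\infty(k-k_c)_+\,dt&\leq\int_0^aE(\tau)N(a-\tau)\,d\tau
=\int_0^adt\,\big(-\xi_L'(t)\big)\int_0^t\sigma(\tau)N(a-\tau)\,d\tau\nonumber\\
&\leq(\chi_L*N)(a)\leq3\,(\chi_L*P*Q)(a)\leq3a\,\Delta(a).\label{L1}
\end{align}
The second line uses (\ref{chit}) and (\ref{slack}).

The third step is to bound $k_c$ itself. Write $k_c=c(\sigma-g)$. Then
\be
\hat g=\frac{1-\hat P_c}p=\left(p+\frac1{c\hat k_R}\right)^{-1}
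\ee
is Stieltjes, so $g$ is positive and convex. Since $\del_p(p\hat g)=c\hat\chi_R\hat P_c^2$ is CM, the ratio $g/\sigma$ is nonincreasing, just as in (\ref{chit}). Furthermore $-\del_s\hat g-\hat g^2/(2p)=\hat g^2\,\del_s\big(1/(c\hat k_R)\big)$ is CM. Hence
\be\label{gain}
t\,g(t)\geq\frac12(\sigma*g*g)(t)\geq\frac{\sigma(t)}2\left(\int_0^{t/2}g\right)^2 .
\ee
Rescale $z$ so that $a=1$, and define
\be
\gamma=\frac{k_L(1)}{k(1)}\in(0,2],\qquad \delta=2-\gamma=\frac{\Delta(1)}{k(1)},
\ee
so that $c\sigma(t)=\gamma k(1)/\sqrt t$. Since $k_c(1)\leq k(1)$, the monotonicity of $g/\sigma$ gives $g/\sigma\geq1-1/\gamma$ for $t\leq1$. The monotonicity of $k_c$ gives $g/\sigma\geq1-\sqrt t/\gamma$ for $t\geq1$. If $\gamma>1$, integration over $(0,\gamma^2)\subset(0,4)$ yields $\int_0^4g\geq(\gamma-1/\gamma)/\sqrt\pi$. For $b\geq8$, Eq.~(\ref{gain}) then bounds $\sqrt b\,c\,g(b)/k(1)$ from below by $\gamma(\gamma-1/\gamma)^2/(2\pi b)$. The convex function $\gamma(\gamma-1/\gamma)^2$ lies above its tangent $9/2-39\delta/4$ at $\gamma=2$, and this tangent exceeds $2\pi(2/3-3\delta/2)$ on $0\leq\delta\leq4/9$. Therefore
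\be\label{gain2}
\frac{\sqrt b\,c\,g(b)}{k(1)}\geq\frac1b\left(\frac23-\frac{3\delta}2\right),\qquad b\geq8 .
\ee
For $\delta>4/9$ this is trivially true, since $g>0$.

The last step turns the integral estimate (\ref{L1}) into a pointwise one. For $b\geq9$ put $\epsilon=0.81/b\leq0.09$, and let $I$ be the interval with endpoints
\be
\left(\sqrt{b(1-\epsilon)}\pm0.9\right)^2=b\pm2b\sqrt{\epsilon(1-\epsilon)} .
\ee
It lies in $t>1$, its length is $3.6\sqrt{b(1-\epsilon)}$, and $\int_It^{-1/2}dt=3.6$. Since $k+cg=c\sigma+(k-k_c)$, Eq.~(\ref{L1}) gives
\be
\int_I(k+cg)\,dt\leq k(1)\,(3.6\,\gamma+3\delta)=3.6\,k(1)\left(2-\frac\delta6\right).
\ee
By convexity, the mean of $g$ over $I$ is at least $g(b)$. Using (\ref{gain2}), the mean $\langle k\rangle$ of $k$ over $I$ satisfies
\be\label{mean}
\frac{\sqrt b\,\langle k\rangle}{k(1)}\leq\frac{2-\delta/6}{\sqrt{1-\epsilon}}-\frac2{3b}+\frac{3\delta}{2b}
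\leq\frac2{\sqrt{1-\epsilon}}-\frac2{3b}\leq2+0.26\,\epsilon .
\ee
Here we used $3/(2b)\leq1/6$, $2/(3b)\geq0.82\,\epsilon$, and $2/\sqrt{1-\epsilon}\leq2+1.08\,\epsilon$ for $0\leq\epsilon\leq0.09$. As $k$ is convex, $k(b)\leq\langle k\rangle$, and so $\limsup_{b\to\infty}h(b)\leq2h(1)$.

Suppose now that $h$ exceeds $2h(1)$ somewhere on $(1,\infty)$. Then it attains its maximum on $[1,\infty)$ at an interior point $b$, where $k'/k=-1/(2b)$. Log-convexity gives $k(t)\geq k(b)\,{\rm e}^{-(t-b)/2b}$ for all $t>0$. If $b\leq9$, we take $t=1$ and obtain
\be
\frac{h(b)}{h(1)}\leq\sqrt b\;{\rm e}^{-(b-1)/2b}\leq3\,{\rm e}^{-4/9}<2 ,
\ee
because the middle expression increases with $b$. If $b>9$, we average over $I$. With $x^2=\epsilon(1-\epsilon)$ this gives $\langle k\rangle/k(b)\geq\sinh x/x\geq1+0.15\,\epsilon$, and (\ref{mean}) yields
\be
\frac{h(b)}{h(1)}\leq\frac{2+0.26\,\epsilon}{1+0.15\,\epsilon}<2 .
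\ee
Both cases are contradictions. This proves (\ref{key}), and with it (\ref{main}).

Let us now derive the small and large distance behavior. By (\ref{G}) and (\ref{half}), $p\hat k$ tends to $1/2$ as $p\to\infty$ and to $1/(w_L+w_R)$ as $p\to0$. Karamata's theorem for monotone densities \cite{Feller} converts these limits into $h(0^+)=1$ and $h(\infty)=2/(w_L+w_R)$. Letting $a\to0$ in (\ref{key}) gives $h\leq2$, and (\ref{PQ}) gives $h\geq\xi_L\geq1/w_L$. Averaging with (\ref{avg}) proves (\ref{range}).

For $D=5$, differentiating (\ref{avg}) gives
\be
rU'-\frac U2=2\int_0^\infty\left(\frac34-\tau\right){\rm e}^{-\tau}\,h\!\left(\frac{r^2}{4\tau}\right)d\tau .
\ee
Let $h_*$ be the infimum of $h(r^2/4\tau)$ over $\tau\geq3/4$. By (\ref{key}), $h_*>0$ and $h(r^2/4\tau)\leq2h_*$ for $\tau<3/4$. Hence
\be
rU'-\frac U2\leq2h_*\left[2\left({\rm e}^{-3/4}-\frac14\right)-{\rm e}^{-3/4}\right]=2h_*\left({\rm e}^{-3/4}-\frac12\right)<0 .
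\ee
Since $V\propto U/r^2$, this is (\ref{expo}).

We can now return to the two-field BPS wall of Ref.~\cite{FBL}. In our conventions, up to a reflection and a constant, its warp factor is
\be\label{wall}
A(y)=-\frac1{2\lambda\ell}\,\ln\frac{1+{\rm e}^{2\lambda y}}2 ,
\ee
where $\ell$ is the $AdS_5$ radius and $1/\lambda$ is the thickness. For sources at its center, $w_L=2^{3/(2\lambda\ell)}$ and $w_R=0$. Without any thin wall approximation we get
\be
2^{-3/(2\lambda\ell)}\leq U(r)\leq2,\qquad \frac{U(\infty)}{U(0^+)}=2^{1-3/(2\lambda\ell)} .
\ee
The last ratio tends to $2$ as $\lambda\ell\to\infty$. The same holds for the profile (\ref{wall}) in any dimension, with $3$ replaced by $D-2$. So the constant in (\ref{main}) is optimal, and the proof of (I) is complete.

In the thin limit $k_L=\sigma$, so $h=2(1-g/\sigma)$ with $c=1$, and $U$ rises monotonically from $1$ to $2$. The origin of the disagreement with Ref.~\cite{FBL} can be seen here explicitly. The known thin wall functions \cite{Padilla} are $M_L=p$ and $M_R=pK_1(p\ell)/K_2(p\ell)$. Continuing (\ref{G}) to $p=-im$ and using the Wronskian of the Bessel functions, one finds
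\be
\pi\,\frac{d\mu}{dm}=1+\frac{|H_2|^2-|H_1|^2}{|H_2|^2+|H_1|^2+4/(\pi m\ell)},\qquad H_\nu\equiv H^{(1)}_\nu(m\ell).
\ee
This tends to $2$ for $m\ell\ll1$ and to the flat value $1$ for $m\ell\gg1$. It includes both solutions of each mass, which were given in Ref.~\cite{GGS}. The density used in Ref.~\cite{FBL} keeps one solution and decays as $m^{-2}$. Its integral is then finite, and that is what produces the $1/r$ term at short distance.

Finally, let us prove (II). Now $z$ covers $\mathbb R$, $w$ is bounded, and the two sides have finite volumes with $v_L+v_R=v$. We remove the zero mode by the Abraham-Moses transformation \cite{AM}, which produces the weight
\be
w^*=\frac{v_L^2\,w}{T^2},\qquad T(z)=\int_{-\infty}^zw\,dz' .
\ee
The null energy condition makes $w^*$ nonincreasing. To see this we need $w'T\leq2w^2$, which is obvious where $w'\leq0$. Where $\dot A\equiv dA/dy>0$, concavity gives $T\leq{\rm e}^{(D-3)A}/[(D-3)\dot A]$, and therefore
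\be
w'T\leq\frac{D-2}{D-3}\,w^2\leq2w^2 .
\ee
So the heat kernel $k^*$ of $w^*$ obeys $k^*\leq\sigma$, and the corresponding ratio $U^*$ obeys (\ref{main}).

We next express $k^*$ in terms of the original wall. If ${\cal H}f=-sf$, then $F=Tf-wf'/s$ has $F'=Tf'$ and solves the same equation with weight $w^*$. The flux $wf_i'$ is monotone and vanishes at the corresponding end, since otherwise the positive function $f_i$ would decrease at least linearly. On the left, $F/T=f_L-T^{-1}\int_{-\infty}^zwf_L$ belongs to $L^2(w\,dz)$ by Hardy's inequality. On the right, $F/T$ belongs to $L^2(w\,dz)$ because $wf_R'/T$ is bounded. Hence $1/M_L^*=1/M_L-1/(sv_L)$ and $1/M_R^*=1/M_R+1/(sv_L)$, which gives
\be\label{star}
\hat k^*=\hat k\left(1-\frac{M_L}{sv_L}\right)\left(1+\frac{M_R}{sv_L}\right).
\ee
Let $\delta_0$ be the point source at $z=0$ and let ${\bf 1}_i$ be the indicator function of side $i$. In $L^2(w\,dz)$ define
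\be
\Phi_i={\rm e}^{-t{\cal H}/2}\left(\delta_0-\frac{{\bf 1}_i}{v_i}\right),\qquad
\Phi={\rm e}^{-t{\cal H}/2}\delta_0-\frac1v=\frac{v_L\Phi_L+v_R\Phi_R}v .
\ee
Then $\|\Phi\|^2=k-1/v$ is the heat kernel of the massive modes. The function $(s+{\cal H})^{-1}{\bf 1}_L$ equals $(1-M_R\hat kf_L)/s$ for $z<0$ and $M_L\hat kf_R/s$ for $z>0$. Using $\int_{-\infty}^0wf_L=M_L/s$, the transform of $\|\Phi_L\|^2$ is
\be
\hat k-\frac{2M_L\hat k}{sv_L}+\frac1{sv_L}-\frac{M_LM_R\hat k}{s^2v_L^2},
\ee
which equals (\ref{star}). Thus $\|\Phi_L\|^2=k^*\leq\sigma$, and by reflection $\|\Phi_R\|^2\leq\sigma$. The triangle inequality gives $k-1/v\leq\sigma$, and hence $U_{KK}\leq2$.

For the second inequality in (\ref{zero}), orient the wall so that $v_L\geq v_R$. Then $\|\Phi-\Phi_L\|^2\leq1/v_L-1/v\leq1/v$, which is the heat kernel of the zero mode. Minkowski's inequality in the average (\ref{avg}) gives $|\sqrt{U_{KK}}-\sqrt{U^*}|\leq\sqrt{U_0}$ at every $r$. Applying (\ref{main}) to $U^*$, we obtain
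\be
\sqrt{U_{KK}(r_2)}\leq\sqrt2\left(\sqrt{U_{KK}(r_1)}+\sqrt{U_0(r_1)}\right)+\sqrt{U_0(r_2)}\leq2\sqrt{U(r_1)}+\sqrt{U_0(r_2)} .
\ee
If the sources are at a maximum of $A$, then $w$ is nonincreasing outward on both sides. The result (\ref{half}) for the right side then applies to each of them. The argument leading to (\ref{P}) gives $M_i/p=1-\hat B_i$, with $B_i$ a positive measure of mass at most $1$. So $\hat k=p^{-1}\sum_n2^{-n-1}(\hat B_L+\hat B_R)^n$, which implies $k\geq\sigma/2$ and $U\geq1$. This completes the proof of (II).

\medskip
In summary, on a flat wall that obeys the null energy condition, massive gravitons cannot take the place of a zero mode. If there is no zero mode and $rV(r)$ varies by at most a factor $C$ between $r_1$ and $r_2$, then in $5D$ we must have $r_2/r_1\leq2C$. At every distance the local exponent is closer to the $5D$ value than to the $4D$ one. If there is a zero mode and Newton's law holds over a range $r_2/r_1=\Lambda$ at the maximum of the warp factor, the massive modes supply at most a fraction $2/\Lambda$ of the potential at $r_2$. On any other slice their share is at most $1/2+{\cal O}(\Lambda^{-1/2})$. We have not bounded scalar exchange, which couples to the trace of the source and does not deflect light. Metastable $4D$ gravity of the GRS or DGP type therefore requires an ingredient outside the class studied here, such as negative tension, induced curvature or a Planck mass that changes across the wall.

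\end{document}
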